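\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}

\title{On the Spike Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small\em ``Simplify, simplify.''} \hspace{1cm} {\footnotesize --- Henry David Thoreau}
\end{quote}

\begin{abstract}
Voters and candidates are points on a line, each voter names a closest candidate, and the aim is to elect a candidate whose total distance to the voters is small. Feldman, Fiat and Golomb proved that their \emph{spike} mechanism is universally truthful and has approximation ratio two, which is the best possible.

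We give a simpler proof. Spike elects the vote at quantile $U/(U+V)$, where $U$ and $V$ are independent uniform numbers in $(0,1)$. Given this description, the ratio follows by walking from the optimal candidate to the winner and counting the voters who can lose at each step.

The proof never orders or moves the voters. It therefore also applies, unchanged, when only the candidates are on a line and the voters are anywhere in a normed space.
\end{abstract}

\section{Introduction}

In the spatial view of elections, which goes back to Hotelling \cite{Hot} and Downs \cite{Dow}, opinions are points on an axis and a voter likes a candidate more the nearer the two are. The same picture describes a town that must put a clinic on one of a few vacant lots along a road. In both cases one would like to minimize the \emph{social cost}, the sum of the distances from the voters to the winner.

There are two obstacles. A ballot with a single name says little about where the voter is, and the voter may lie. Feldman, Fiat and Golomb \cite{FFG} showed that on the line the two obstacles together cost a factor of exactly two. Their spike mechanism sorts the votes and elects one of them, with a rank drawn from a piecewise rational distribution. Its analysis is the main theorem of their paper. Our purpose is to prove that theorem as simply as we can.

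\subsection{Our Contributions}

\begin{itemize}
\item In Section \ref{sec-spike} we prove the theorem from scratch, for any number of voters and candidates and any resolution of ties (Theorem \ref{thm-spike}).

We first observe that spike elects the vote at quantile $U/(U+V)$. This gives the two properties of its distribution that we need, symmetry and a tail bound, with no algebra. We then walk from the optimal candidate to the winner. Suppose that $t$ of the $n$ votes lie beyond a step of length $\ell$. The step adds at most $(n-t)\ell$ to the social cost, and it is taken with probability at most $\frac{t}{2(n-t)}$. Its expected price is thus at most $t\ell/2$, and these prices sum to at most the optimal cost.

\item In Section \ref{sec-additional} we record what else the same lines prove. The voters may leave the line (Corollary \ref{cor-normed}), and every mechanism that elects a vote of random rank has an explicit approximation ratio (Theorem \ref{thm-wpv}). For completeness we also include the known lower bound of two.
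\end{itemize}

\subsection{Related Work}

The truthfulness of the median and of other order statistics under single-peaked preferences is classical (Black \cite{Bla}, Moulin \cite{Mou}), and our proof of truthfulness is the standard one. Approximation by truthful mechanisms without payments was put forward by Procaccia and Tennenholtz \cite{PT}.

The model, the mechanism and the theorem are due to Feldman et al.\ \cite[Theorem 8]{FFG}. Their proof transforms an arbitrary instance into an extremal one. It finds the worst way to break ties, moves voters to the midpoints between candidates, merges groups of voters by backwards induction, and finishes with a two-case calculation for three candidates. We use none of these steps.

The closest work, and the simplest earlier proof we know, is by Kanellopoulos and Voudouris \cite[Section 3.1.2]{KV}. Their lemma ``Weighted-percentile bounds'' treats a one-parameter family of rules, which they need for two facilities. Specialized to spike, with $o$ an optimal candidate and $\SC$ the social cost, their argument runs as follows.
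\begin{enumerate}
\item Sort the voters by position, let $v$ be the position of the sampled voter, and introduce the auxiliary objective $\SC(v)+n|v-o|$.
\item Write its expectation as an integral over cuts of the line, and compute the integrand.
\item Bound the integrand separately on the two pieces of the spike distribution, completing a square on the second.
\item Round $v$ to its closest candidate, and bound the true cost by the auxiliary objective.
\end{enumerate}
That proof is already short, and ours shares with it the idea of accounting for each part of the line separately. Both also rest on the same tail bound, which by Theorem \ref{thm-wpv} is equivalent to the ratio being at most two. The difference is that we bound the true cost directly in terms of the votes. Steps 1 and 4 disappear, and step 2 becomes a count of voters in a finite telescoping sum. Step 3 is replaced by $\E[V]=1/2$. In particular, we never decompose a voter's distance along the line, which is why the voters need not be on it.

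Our two metric estimates are borrowed from the literature on distortion. A voter's favorite is at most twice as far from $o$ as she is, and passing from one candidate to another costs at most their distance for each voter who prefers the first. Anshelevich and Postl \cite[Lemmas 2--4]{AP} use both, comparing the winner with $o$ in a single jump. They also obtain ratio two on the line from full rankings, without truthfulness. Gross, Anshelevich and Xia \cite{GAX} give an upper bound for general metrics that has the shape of Theorem \ref{thm-wpv}, with the votes for a single candidate in place of our cumulative counts. The distribution of $U/(U+V)$ is a textbook exercise, but we have not seen it connected with spike.

\section{Model} \label{sec-model}

There are $n$ agents at private locations $x_1,\dots,x_n\in\R$, and a finite public set of candidates $\calc\subset\R$, which we identify with their locations. If $y$ is elected then agent $i$ pays $|x_i-y|$, and the \emph{social cost} is $\SC(y)=\sum_i|x_i-y|$.

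Agent $i$ casts a vote $a_i\in\calc$. The vote is \emph{truthful} if it names a \emph{favorite} of hers, that is, a candidate closest to $x_i$. An agent with several favorites may name any of them. A \emph{voting mechanism} maps the votes to a winner $W\in\calc$, possibly at random.

\begin{itemize}
\item A deterministic mechanism is \emph{truthful} if, whatever the others do, every truthful vote minimizes the agent's cost. A randomized mechanism is \emph{truthful in expectation} if the same holds for her expected cost. It is \emph{universally truthful} if it is a fixed lottery over deterministic truthful mechanisms.

\item The \emph{approximation ratio} is the least $\rho$ such that $\E[\SC(W)]\le\rho\cdot\min_{o\in\calc}\SC(o)$ for all locations and all truthful votes.

\item A \emph{weighted percentile voting (WPV)} mechanism draws a rank $K\in\{1,\dots,n\}$ independently of the votes, and elects the $K$'th vote from the left, counting with multiplicity.
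\end{itemize}

\section{Spike Mechanism} \label{sec-spike}

This section contains the entire proof. Apart from the triangle inequality, we need only one fact about the agents.

\begin{observation} \label{obs-peak}
Let $a$ be a favorite of agent $i$, and let $u,w$ be candidates with $u$ weakly between $a$ and $w$. Then $|x_i-u|\le|x_i-w|$.
\end{observation}
\begin{proof}
Distance from $x_i$ is convex, so $|x_i-u|\le\max\{|x_i-a|,|x_i-w|\}=|x_i-w|$.
\end{proof}

\begin{lemma} \label{lemma-truthful}
All WPV mechanisms are universally truthful.
\end{lemma}
\begin{proof}
Fix $K$ and the votes of the others, and let $u$ be the winner when agent $i$ votes for a favorite $a$. If $u=a$ she cannot gain, so by symmetry assume $a<u$. At least $n-K+1$ votes are at $u$ or to its right, and none of them is hers. Whatever she votes, the winner is therefore some $w\ge u$, and Observation \ref{obs-peak} applies.
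\end{proof}

\begin{definition}[Spike mechanism \cite{FFG}] \label{def-spike}
Spike is the WPV mechanism with $\Pr[K\le t]=F(t)$ for $t=0,\dots,n$, where
\[
F(t)=\begin{cases}
\dfrac{t}{2(n-t)} & \text{if } t\le n/2,\\[2ex]
\dfrac32-\dfrac{n}{2t} & \text{if } t>n/2.
\end{cases}
\]
Equivalently, if $t$ votes are at or to the left of a candidate $y$, then $\Pr[W\le y]=F(t)$.
\end{definition}

\begin{lemma} \label{lemma-uniform}
The rank of spike can be drawn as $K=\lceil nU/(U+V)\rceil$, with $U,V$ independent and uniform in $(0,1)$. Consequently, for $t=0,\dots,n$,
\[
\Pr[K\le t]=\Pr[K>n-t]=F(t) \qquad\text{and}\qquad (n-t)F(t)\le t/2 .
\]
\end{lemma}
\begin{proof}
The case $t=n$ is trivial, so let $r=t/(n-t)$. The event $K\le t$ is the part $U\le rV$ of the unit square. For $r\le1$ it is a triangle of area $r/2$, and for $r>1$ it is the complement of a triangle of area $1/(2r)$. This is the formula for $F(t)$.

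The event $K>n-t$ is $V<rU$, which has the same probability by exchanging $U$ and $V$. Finally, $\Pr[U\le rV]\le\E[rV]=r/2$.
\end{proof}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.96\textwidth}
\centering
\medskip
\begin{tikzpicture}[x=1cm,y=1cm]
\draw[thick] (-0.5,0) -- (11.5,0);
\draw[line width=2.5pt] (4.2,0) -- (6.8,0);
\foreach \p in {0,2,4.2,6.8,9,11} \draw[fill=white] (\p,0) circle (0.13);
\node at (2,-0.45) {$o$};
\node at (4.2,-0.45) {$u_g$};
\node at (6.8,-0.45) {$w_g$};
\node at (9,-0.45) {$W$};
\node at (5.5,-0.35) {$\ell_g$};
\draw[->,thick] (2.1,0.25) to[bend left=25] (4.1,0.25);
\draw[->,thick] (4.3,0.25) to[bend left=25] (6.7,0.25);
\draw[->,thick] (6.9,0.25) to[bend left=25] (8.9,0.25);
\draw[<-|] (-0.5,-0.9) -- (4.2,-0.9) node[midway,below] {$n-t_g$ votes};
\draw[|->] (6.8,-0.9) -- (11.5,-0.9) node[midway,below] {$t_g$ votes};
\end{tikzpicture}
\caption{The walk from $o$ to the winner $W$. Circles are candidates. The step from $u_g$ to $w_g$ harms none of the $t_g$ agents who voted beyond the gap $g$.}
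\label{fig-walk}
\smallskip
\end{minipage}}
\end{figure}

\begin{theorem}[Feldman, Fiat and Golomb] \label{thm-spike}
On the line, spike is universally truthful and has approximation ratio $2$.
\end{theorem}
\begin{proof}
Truthfulness is Lemma \ref{lemma-truthful}. For the ratio, fix any truthful votes and any candidate $o$.

Call the segment between two consecutive candidates a \emph{gap}. For a gap $g$, let $\ell_g$ be its length, $u_g$ its endpoint nearer to $o$, and $w_g$ its other endpoint. A candidate is \emph{beyond} $g$ if the segment joining it to $o$ contains $g$. Let $t_g$ be the number of votes beyond $g$ (see Figure \ref{fig-walk}).

Walk from $o$ to the winner $W$, one gap at a time.
\begin{itemize}
\item The step from $u_g$ to $w_g$ is taken exactly when $W$ is beyond $g$. The votes beyond $g$ are the $t_g$ leftmost or the $t_g$ rightmost ones, so this has probability $F(t_g)$ by Lemma \ref{lemma-uniform}.
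\item The step raises the social cost by at most $(n-t_g)\ell_g$. Indeed, an agent who voted beyond $g$ loses nothing by Observation \ref{obs-peak}, and any other agent loses at most $\ell_g$.
\end{itemize}
Summing over the gaps and using Lemma \ref{lemma-uniform},
\begin{equation} \label{eq-main}
\E[\SC(W)]-\SC(o)\;\le\;\sum_g F(t_g)(n-t_g)\ell_g\;\le\;\frac12\sum_g t_g\ell_g\;=\;\frac12\sum_i|a_i-o|\;\le\;\SC(o).
\end{equation}
The equality holds because $|a_i-o|$ is the total length of the gaps that $a_i$ is beyond. The last inequality holds because $|a_i-o|\le|a_i-x_i|+|x_i-o|\le2|x_i-o|$. Hence the ratio is at most $2$.

It equals $2$ whenever $n\ge2$ and $|\calc|\ge2$. Put $n-1$ agents at one end $o$ of a gap of length $\ell$, and put one agent at its midpoint, voting for the other end. Then $\SC(o)=\ell/2$, while $\E[\SC(W)]=\ell/2+F(1)(n-1)\ell=\ell$.
\end{proof}

\section{Additional Results} \label{sec-additional}

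Nothing in this section is needed for Theorem \ref{thm-spike}. The proofs are in the appendix.

\subsection{Lower Bound}

Feldman et al.\ \cite{FFG} also showed that richer ballots do not help.

\begin{lemma} \label{lemma-lower}
Already for two agents and two candidates on the line, no mechanism that is truthful in expectation has approximation ratio below $2$. This holds whether the agents report votes, rankings or locations.
\end{lemma}

\subsection{Upper Bounds}

For candidates in $\R^d$, truthful voting mechanisms cannot in general achieve a ratio below $3-\frac{2}{d+1}$ \cite{FFG}. Our proof shows that the dimension does no harm as long as the candidates are collinear.

\begin{corollary} \label{cor-normed}
Let the candidates lie on a line in a normed space, and let the agents be anywhere in that space. Then spike is universally truthful and has approximation ratio $2$.
\end{corollary}

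The chain \eqref{eq-main} is also tight for every distribution of the rank.

\begin{theorem} \label{thm-wpv}
Let $n\ge2$ and $|\calc|\ge2$. For a WPV mechanism on the line, put $q_t=\max\{\Pr[K\le t],\Pr[K>n-t]\}$. Its approximation ratio is exactly
\[
1+2\max_{1\le t\le n-1}\frac{(n-t)\,q_t}{t}.
\]
\end{theorem}

For random dictator, where $q_t=t/n$, this gives $3-2/n$. For the median, where $K=\lceil n/2\rceil$, it gives $1+2\lfloor n/2\rfloor/\lceil n/2\rceil\le3$. Thus the three upper bounds that \cite{FFG} gives on the line have a common proof.

The formula also explains the shape of spike. The ratio is at most $2$ if and only if $q_t\le\frac{t}{2(n-t)}$ for all $1\le t<n$, and spike meets this condition with equality for all $t\le n/2$. It has the heaviest tails that a ratio of two allows.

\section{Open Problems}

Our walk relies on the gaps between two candidates adding up to their distance, and this fails once the candidates leave the line. For candidates in the plane, the results of \cite{FFG} place the best ratio of a truthful voting mechanism between $7/3$ and $3$, and we do not know its value. It would also be interesting to know whether a description like that of Lemma \ref{lemma-uniform} helps with two facilities on the line, where \cite{KV} leaves the best universally truthful ratio between $5/2$ and $3$.

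\appendix
\section{Appendix}
\subsection{Missing Proofs from Section \ref{sec-additional}}

\begin{proof}[Proof of Lemma \ref{lemma-lower}]
We use the instance of \cite{FFG}. Let the candidates be $-1$ and $1$, with one agent on each. By symmetry assume that $1$ wins with probability at least $1/2$. Move the agent at $1$ to $\epsilon\in(0,1)$. She still strictly prefers $1$ and can still submit her old report, so by truthfulness $1$ still wins with probability at least $1/2$. Now $\SC(-1)=1+\epsilon$ and $\SC(1)=3-\epsilon$, so the expected social cost is at least $2$. The ratio is at least $2/(1+\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-normed}]
Read $|\cdot|$ as the norm throughout Section \ref{sec-spike}. The proofs of truthfulness and of \eqref{eq-main} use the locations $x_i$ only through the triangle inequality and Observation \ref{obs-peak}. The observation holds because a norm is convex. Every other step concerns the candidates alone, and distances between collinear points add up as in $\R$. The tight instance is unchanged.
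\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wpv}]
Let $c$ be the maximum in the statement, and repeat the walk of Theorem \ref{thm-spike}. A gap with $t_g=0$ is never crossed, and crossing a gap with $t_g=n$ does not raise the social cost. Any other gap is crossed with probability at most $q_{t_g}$, so it adds at most $q_{t_g}(n-t_g)\ell_g\le c\,t_g\ell_g$ in expectation. As in \eqref{eq-main},
\[
\E[\SC(W)]-\SC(o)\le c\sum_g t_g\ell_g\le 2c\cdot\SC(o).
\]

Conversely, let $t$ attain the maximum. Choose consecutive candidates $o$ and $w$, with $w<o$ if $q_t=\Pr[K\le t]$ and $w>o$ otherwise, and let $\ell=|w-o|$. Put $n-t$ agents at $o$, and put $t$ agents at the midpoint, voting for $w$. Then $w$ wins with probability $q_t$, and $o$ wins otherwise. Hence $\SC(o)=t\ell/2$ and
\[
\E[\SC(W)]=t\ell/2+q_t(n-t)\ell=(1+2c)\cdot\SC(o). \qedhere
\]
\end{proof}

\end{document}
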